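\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
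\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fin}{\mathrm{Fin}}
\newcommand{\FinBW}{\mathrm{FinBW}}
\newcommand{\BI}{\mathcal{BI}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Unboring ideals without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Hausdorff space belongs to $\FinBW(\I)$ if each of its sequences converges along a set that is not in the ideal $\I$. A. Kwela proved under CH that $\FinBW(\I)$ contains an uncountable separable space exactly when $\I$ is unboring, that is, not Kat\v{e}tov above a certain ideal $\BI$.

We prove this equivalence in ZFC for all analytic and all coanalytic ideals. A single Mr\'{o}wka space, built from a Hausdorff gap, works for all of them. For arbitrary ideals the equivalence is independent of ZFC. It follows from $2^{\aleph_0}<2^{\aleph_1}$, and it is equivalent to this inequality if $\dd=\cc$ or if there is a $\lambda$-set of size $\cc$. Under MA($\sigma$-centered) and the negation of CH it fails for a P-ideal, and consistently it fails for a $\Pi^1_2$ ideal.
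\end{abstract}

\maketitle

\section{Introduction}

By an ideal we mean a family $\I$ of subsets of a countably infinite set $M=\bigcup\I$ which contains all finite sets, does not contain $M$, and is closed under subsets and finite unions. Characteristic functions identify $\cP(M)$ with the Cantor space, and words such as Borel or analytic refer to this topology. The Kat\v{e}tov preorder is defined by letting $\J\leq_K\I$ if some $f:\bigcup\I\to\bigcup\J$ satisfies $f^{-1}[E]\in\I$ for all $E\in\J$.

In a sequentially compact space every sequence converges along an infinite set of indices. An ideal allows one to demand that this set be large.

\begin{definition}[{\cite[Definition 1.1]{Kwela}}]
Let $\I$ be an ideal on $M$. A Hausdorff space $X$ is in $\FinBW(\I)$ if for each $f:M\to X$ there is a $B\notin\I$ such that $(f(n))_{n\in B}$ is convergent.
\end{definition}

These classes go back to M. Kojman \cite{Kojman}, who treated the van der Waerden ideal. Uncountable Mr\'{o}wka spaces belonging to such classes were constructed by M. Kojman and S. Shelah \cite{KojmanShelah} under the continuum hypothesis (CH), and by A. L. Jones \cite{Jones} and J. Fla\v{s}kov\'{a} \cite{Flaskova} under Martin's axiom for $\sigma$-centered posets (MA($\sigma$-centered)). A. Kwela introduced a Borel ideal $\BI$, called $\I$ \emph{unboring} if $\BI\not\leq_K\I$, and obtained the following characterization.

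\begin{theorem}[{\cite[Theorem 6.6]{Kwela}}]
\label{CH}
(CH) An ideal $\I$ is unboring if and only if $\FinBW(\I)$ contains an uncountable separable space, if and only if $\FinBW(\I)$ contains an uncountable Mr\'{o}wka space.
\end{theorem}

He showed that MA($\sigma$-centered) suffices for the so-called strongly unboring ideals \cite[Theorem 5.4]{Kwela}, left open whether it suffices for all Borel ideals \cite[Section 7]{Kwela}, and pointed out that nothing was known about the necessity of such axioms in this area. In ZFC, D. Meza-Alc\'antara \cite[Section 2.7]{Meza} characterized the ideals with $[0,1]\in\FinBW(\I)$, but many unboring ideals, such as the density zero ideal $\I_d$, are not among them. Later papers treat more general kinds of convergence \cite{Unified,KwelaLesner}, as well as countable compact spaces and the space $\omega_1$ \cite{Critical}. To our knowledge, they leave the role of CH in Theorem \ref{CH} open.

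A second related line of work concerns the Shelah--Stepr\={a}ns MAD families studied by J. Brendle, O. Guzm\'an, M. Hru\v{s}\'ak and D. Raghavan \cite{BGHR}. Such a family would give a Mr\'{o}wka space lying in $\FinBW(\I)$ for every Borel unboring $\I$, and J. Pelayo G\'omez \cite{Pelayo} has recently obtained one from $\dd=\omega_1$. However, by a theorem of D. Raghavan \cite{Raghavan}, consistently there are none. We show that a substitute exists in ZFC once maximality is given up.

We prove the following about Theorem \ref{CH}.
\begin{itemize}
\item For analytic ideals and for coanalytic ideals it holds in ZFC, with one space serving all of them (Theorem \ref{main1}). The same space serves all strongly unboring ideals.
\item For arbitrary ideals, CH can be weakened to $2^{\aleph_0}<2^{\aleph_1}$. This inequality is also necessary, provided that $\dd=\cc$ or that there is a $\lambda$-set of size $\cc$ (Theorem \ref{main2}).
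\item The ZFC result does not extend to P-ideals or to $\Pi^1_2$ ideals (Theorem \ref{main3}).
\end{itemize}
We do not know whether the proviso in the second item can be removed.

Section 2 fixes the terminology and lists the results that we quote. Section 3 reduces the problem to almost disjoint families of size $\aleph_1$. The spaces are constructed in Section 4 and the counterexamples in Section 5. The main results are collected in Section 6. In Section 7 we show that CH cannot be dropped from the comparison theorem \cite[Theorem 10.4]{Kwela} either, and we answer \cite[Problem 7.5]{Kwela}. Section 8 lists what remains open.

\section{Preliminaries}

Results of \cite{Kwela} are numbered as in its arXiv version.

\subsection{Basic notions}

For a family $\cC$ of subsets of a countable set $N$, let $\cC^\perp$ consist of the subsets of $N$ that have finite intersection with every member of $\cC$. We write $A\subseteq^* B$ if $A\setminus B$ is finite, and $\I|B=\I\cap\cP(B)$. An ideal $\I$ is:
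\begin{itemize}
\item a \emph{P-ideal} if for each countable $\cC\subseteq\I$ there is an $A\in\I$ with $C\subseteq^* A$ for all $C\in\cC$;
\item a \emph{weak P-ideal} if $\cC^\perp\not\subseteq\I$ for each countable $\cC\subseteq\I$;
\item a \emph{hereditary weak P-ideal} if $\I|B$ is a weak P-ideal for each $B\notin\I$.
\end{itemize}
Clearly, every P-ideal is a hereditary weak P-ideal.

For $s\in2^{<\omega}$ let $[s]=\{y\in2^\omega:\ s\subseteq y\}$. A set $Y\subseteq2^\omega$ is a \emph{$\lambda$-set} if all its countable subsets are $G_\delta$ in $Y$, and a \emph{Q-set} if all its subsets are $G_\delta$ in $Y$. The cardinals $\omega_1\leq\pp\leq\bb\leq\dd\leq\cc=2^{\aleph_0}$ have their usual meaning. We use the following classical facts (see \cite{Blass} and \cite{MillerSpecial}).
\begin{itemize}
\item MA($\sigma$-centered) is equivalent to $\pp=\cc$.
\item If $\pp>\omega_1$, then $2^{\aleph_1}=\cc$, every subset of $2^\omega$ of size $\aleph_1$ is a Q-set, and any $\aleph_1$ dense $G_\delta$ subsets of a nonempty Polish space have a common point.
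\item (J. Ketonen \cite{Ketonen}) If $\dd=\cc$, then every ideal generated by fewer than $\cc$ sets is contained in a maximal ideal which is a P-ideal.
\end{itemize}

\subsection{Unboring ideals}

We will not need the definition of $\BI$, only the description of unboring ideals in item (a) below. Pieces of a partition may be empty.

\begin{proposition}[{\cite[Propositions 4.4, 4.10, 6.1 and Corollary 6.4]{Kwela}}]
\label{known}
Let $\I$ be an ideal.
\begin{itemize}
\item[(a)] $\I$ is unboring if and only if for every partition $(X_{i,j})_{i,j\in\omega}$ of $\bigcup\I$ into members of $\I$ some $B\notin\I$ has finite intersection with each $X_{i,j}$ and with all but finitely many of the sets $\bigcup_jX_{i,j}$.
\item[(b)] If $\I$ is contained in a hereditary weak P-ideal, then $\I$ is unboring.
\item[(c)] If $\I$ is a hereditary weak P-ideal, then the ordered space $\omega_1$ is in $\FinBW(\I)$.
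\item[(d)] If $\FinBW(\I)$ contains an uncountable separable space, then $\I$ is unboring.
\end{itemize}
\end{proposition}

A family $\cZ$ of finite subsets of $N$ is \emph{universal for} $\cL\subseteq\cP(N)$ if every $L\in\cL$ is disjoint from some $Z\in\cZ$. A sequence $(\cZ_k)$ of families of finite sets \emph{diagonalizes} $\I$ if $\bigcup_kZ_k\notin\I$ whenever $Z_k\in\cZ_k$ for all $k$. We call $\I$ \emph{diagonalizable} if it is diagonalized by a sequence of families universal for $\I$. This is C. Laflamme's $\omega$-diagonalizability by $\I^\star$-universal sets \cite{Laflamme}. The next result goes back to \cite{Laflamme} and \cite{LR}.

\begin{lemma}[{\cite[Lemma 4.15]{Kwela}}]
\label{coanalytic}
Every coanalytic weak P-ideal is diagonalizable.
\end{lemma}

For a countably infinite set $N$, let $\cD_\I(N)$ be the set of all $f:\bigcup\I\to N$ whose fibers belong to $\I$. An ideal $\I$ is \emph{strongly unboring} if every $f\in\cD_\I(\omega)$ is finite-to-one on some $C\notin\I$ for which $\I|C$ is diagonalizable. Such ideals are unboring \cite[Proposition 4.16]{Kwela}.

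\subsection{Mr\'{o}wka spaces}

An AD family on a countable set $N$ is an infinite family of infinite subsets of $N$ with pairwise finite intersections. Given such an $\cA$, make the points of $N$ isolated and let the sets $\{A\}\cup(A\setminus F)$, for finite $F$, form a base at $A\in\cA$. The \emph{Mr\'{o}wka space} $\Phi(\cA)$ is the one-point compactification of $N\cup\cA$. It is compact, Hausdorff and separable. We put
$$\fin^2(\cA)=\{E\subseteq N:\ E\cap A\text{ is infinite for only finitely many }A\in\cA\}.$$
This is the ideal generated by $\cA\cup\cA^\perp$. For $f\in\cD_\I(N)$ let
$$\I_f=\{E\subseteq N:\ \text{every }B\subseteq f^{-1}[E]\text{ on which }f\text{ is finite-to-one is in }\I\}.$$
In this notation \cite[Proposition 5.1]{Kwela} reads as follows.

\begin{proposition}
\label{criterion}
$\Phi(\cA)\in\FinBW(\I)$ if and only if $\fin^2(\cA)\not\subseteq\I_f$ for all $f\in\cD_\I(N)$. In particular, $\Phi(\cA)\notin\FinBW(\I)$ if $\fin^2(\cA)\leq_K\I$.
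\end{proposition}

For $y\in2^\omega$ let $A_y=\{y|k:\ k\in\omega\}$. Each infinite $Y\subseteq2^\omega$ gives an AD family $\cA_Y=\{A_y:\ y\in Y\}$ on $2^{<\omega}$.

\section{Separable spaces}

We first show that the last two conditions of Theorem \ref{CH} are equivalent in ZFC.

\begin{proposition}
\label{reduction}
The following are equivalent for any ideal $\I$:
\begin{itemize}
\item[(a)] $\FinBW(\I)$ contains an uncountable separable space;
\item[(b)] $\Phi(\cA)\in\FinBW(\I)$ for some AD family $\cA$ of size $\aleph_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(b)$\implies$(a): Mr\'{o}wka spaces are separable.

(a)$\implies$(b): Let $X\in\FinBW(\I)$ be uncountable with a countable dense set $N$, and let $L$ be the set of limits of convergent sequences from $N$. We claim that $L$ is uncountable. Suppose that $L=\{y_n:\ n\in\omega\}$ and take $x\in X\setminus L$. Choose open sets $U_n\ni x$ with $y_n\notin\overline{U_n}$ and points $d_n\in N\cap U_0\cap\ldots\cap U_n$. Since $X$ is sequentially compact, a subsequence of $(d_n)$ converges, necessarily to some $y_k$. This is impossible, as $d_n\in U_k$ for $n\geq k$.

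Pick distinct $x_\xi\in L\setminus N$ for $\xi<\omega_1$, and let $A_\xi\subseteq N$ be the range of a sequence converging to $x_\xi$. As $X$ is Hausdorff, $\cA=\{A_\xi:\ \xi<\omega_1\}$ is an AD family of size $\aleph_1$. Let $f\in\cD_\I(N)$. There is a $B\notin\I$ along which $f$ converges to some $x\in X$. Removing $f^{-1}[\{x\}]\in\I$ from $B$, we may assume that $f|B$ is finite-to-one. The set $f[B]\cap A_\xi$ can be infinite only if $x_\xi=x$. Hence $f[B]\in\fin^2(\cA)\setminus\I_f$, and Proposition \ref{criterion} applies.
\end{proof}

Unboring ideals will enter the constructions of Section 4 through the next lemma.

\begin{lemma}
\label{weakP}
Let $\I$ be unboring and $f\in\cD_\I(N)$. For every countable $\cC\subseteq\I_f$ there is a $B\notin\I$ such that $f|B$ is finite-to-one and $f[B]\in\cC^\perp$. In particular, $\I_f$ is a weak P-ideal.
\end{lemma}

\begin{proof}
We may assume that $N=\omega$. The family $\I_f$ contains all finite sets and is closed under subsets and finite unions. So there is a partition $(C_i)$ of $\omega$ into members of $\I_f$ such that each member of $\cC$ is covered by finitely many $C_i$. Apply Proposition \ref{known}(a) to $X_{i,j}=f^{-1}[C_i\cap\{j\}]$. We get $B'\notin\I$ and $k\in\omega$ such that $f|B'$ is finite-to-one and $B'\cap f^{-1}[C_i]$ is finite for $i\geq k$. For $i<k$ we have $B'\cap f^{-1}[C_i]\in\I$, because $C_i\in\I_f$. Thus $B=B'\setminus\bigcup_{i<k}f^{-1}[C_i]$ is as required. The last assertion follows, since $f[B]\notin\I_f$.
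\end{proof}

\section{Mr\'{o}wka spaces}

\subsection{A space built from a gap}

Gaps have been a source of uncountable small sets of reals since F. Hausdorff's paper \cite{Hausdorff}, and P. Nyikos \cite{Nyikos} used the Cantor tree over small sets of reals to obtain strong convergence properties in ZFC. Our space is of this kind.

We give the set of partial functions from $\omega$ to $2$ the topology of $3^\omega$, with the third value standing for ``undefined''. Hausdorff's gap theorem \cite{Hausdorff} provides partial functions $p_\alpha$, for $\alpha<\omega_1$, such that:
\begin{itemize}
\item $p_\alpha\subseteq^*p_\beta$ whenever $\alpha<\beta$;
\item no $y\in2^\omega$ satisfies $p_\alpha\subseteq^*y$ for all (equivalently, for uncountably many) $\alpha$.
\end{itemize}
The two sides of the gap are formed by the sets $p_\alpha^{-1}[\{0\}]$ and $p_\alpha^{-1}[\{1\}]$. Extend each $p_\alpha$ to some $y_\alpha\in2^\omega$ and define
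$$\cG=\{A_{y_\alpha}:\ \alpha<\omega_1\}.$$
No $y$ equals $y_\alpha$ for uncountably many $\alpha$, so $\cG$ is an AD family of size $\aleph_1$.

We say that partial functions $p$ and $q$ \emph{clash} if $p(k)\neq q(k)$ for infinitely many $k\in\dom(p)\cap\dom(q)$.

\begin{lemma}
\label{clash}
If $S\subseteq\omega_1$ is uncountable, then some $q$ in the closure of $\{p_\alpha:\ \alpha\in S\}$ clashes with $y_\beta$ for every $\beta<\omega_1$.
\end{lemma}

\begin{proof}
For a basic open set $U$ let $S_U=\{\alpha\in S:\ p_\alpha\in U\}$. After removing countably many elements of $S$, each $S_U$ is empty or uncountable. Let $P$ be the closure of $\{p_\alpha:\ \alpha\in S\}$. For each basic $U$ meeting $P$ put
$$K_U=\{k\in\omega:\ p_\alpha(k)=0\text{ and }p_\beta(k)=1\text{ for some }\alpha,\beta\in S_U\}.$$
Outside $K_U$, the functions $p_\alpha$ with $\alpha\in S_U$ have a common extension $y\in2^\omega$. Since $S_U$ is uncountable, $p_\alpha\not\subseteq^*y$ for some $\alpha\in S_U$, and for this $\alpha$ the set $K_U\cap\dom(p_\alpha)$ is infinite. The domains are $\subseteq^*$-increasing and there are countably many $U$. So there is a single $\gamma<\omega_1$ such that $K_U\cap\dom(p_\gamma)$ is infinite for every basic $U$ meeting $P$.

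Let $r$ be $p_\gamma$ or one of the $y_\beta$ with $\beta<\gamma$, and let $m\in\omega$. The set
$$\{q\in P:\ q(k)=1-r(k)\text{ for some }k\in\dom(q)\cap\dom(r),\ k\geq m\}$$
is open in $P$. It is also dense: given a basic $U$ meeting $P$, take $k\geq m$ in $K_U\cap\dom(p_\gamma)$ and then $\alpha\in S_U$ with $p_\alpha(k)=1-r(k)$. By the Baire category theorem, some $q\in P$ clashes with $p_\gamma$ and with all $y_\beta$ for $\beta<\gamma$. If $\beta\geq\gamma$, then $p_\gamma\subseteq^*y_\beta$, so $q$ clashes with $y_\beta$ as well.
\end{proof}

\begin{theorem}
\label{SS}
If the families $\cZ_k$, for $k\in\omega$, are universal for $\fin^2(\cG)$, then there are pairwise disjoint sets $Z_k\in\cZ_k$ with $\bigcup_kZ_k\in\cG^\perp$. Consequently, no diagonalizable ideal on $2^{<\omega}$ contains $\fin^2(\cG)$.
\end{theorem}

\begin{proof}
For a partial function $p$, a number $n\in\omega$ and a finite $F\subseteq\omega_1$, define
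$$T(p,n)=\{s\in2^{<\omega}:\ s(i)=p(i)\text{ for all }i\in\dom(p)\text{ with }n\leq i<|s|\}$$
and $A_F=\bigcup_{\beta\in F}A_{y_\beta}$. For $\alpha<\omega_1$ let
$$\cT_\alpha=\{T(p_\alpha,n)\cup A_F:\ n\in\omega,\ F\in[\alpha]^{<\omega}\}.$$
This family is countable and directed by inclusion. Every finite subset of $2^{<\omega}$ is contained in one of its members. So is every $A_{y_\beta}$: this is obvious for $\beta<\alpha$ and follows from $p_\alpha\subseteq^*y_\beta$ for $\beta\geq\alpha$.

We claim that for some $\alpha$ all the families $\cZ_k$ are universal for $\cT_\alpha$. Otherwise, for each $\alpha$ there are $k_\alpha,n_\alpha\in\omega$ and $F_\alpha\in[\alpha]^{<\omega}$ such that $T(p_\alpha,n_\alpha)\cup A_{F_\alpha}$ meets every member of $\cZ_{k_\alpha}$. By Fodor's lemma, $(k_\alpha,n_\alpha,F_\alpha)$ has a constant value $(k,n,F)$ on an uncountable set $S$. Whether $s\in T(p,n)$ depends on finitely many coordinates of $p$, and the members of $\cZ_k$ are finite. Hence the set
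$$\{p:\ T(p,n)\cup A_F\text{ meets every member of }\cZ_k\}$$
is closed. It contains $p_\alpha$ for all $\alpha\in S$, so it contains the function $q$ given by Lemma \ref{clash}. As $q$ clashes with every $y_\beta$, we have $T(q,n)\in\cG^\perp$. Therefore $T(q,n)\cup A_F\in\fin^2(\cG)$. This contradicts the universality of $\cZ_k$ and proves the claim.

Take such an $\alpha$ and write $\cT_\alpha=\{T_i:\ i\in\omega\}$. Inductively choose $Z_k\in\cZ_k$ disjoint from $\bigcup_{i\leq k}T_i\cup\bigcup_{i<k}Z_i$. Then $\bigcup_kZ_k\in\cT_\alpha^\perp\subseteq\cG^\perp$.

For the last assertion, note that families universal for an ideal $\J\supseteq\fin^2(\cG)$ are universal for $\fin^2(\cG)$, and that $\cG^\perp\subseteq\J$.
\end{proof}

\subsection{Results in ZFC}

If $\I$ is analytic, the definition of $\I_f$ is only $\mathbf{\Pi}^1_2$. To get around this we use a dichotomy involving a second family, which need not be definable. The case $\cL=\I$ is essentially due to G. Debs and J. Saint Raymond \cite{Debs}. The splitting into even and odd blocks is familiar from Laflamme's game \cite{Laflamme}.

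\begin{lemma}
\label{analytic}
Let $\I$ be an analytic ideal on $\omega$ and let $\cL\subseteq\cP(\omega)$. If $\cC^\perp\not\subseteq\I$ for every countable $\cC\subseteq\cL$, then $\I$ is diagonalized by a sequence of families universal for $\cL$.
\end{lemma}

\begin{proof}
For $\cH\subseteq\cP(\omega)$, let $\cZ(\cH)$ be the family of finite sets contained in no member of $\cH$. Call $\cH$ \emph{thin} if $\cZ(\cH)$ is universal for $\cL$, and \emph{$\sigma$-thin} if it is covered by countably many thin families. If $\I\subseteq\bigcup_k\cH_k$, then $(\cZ(\cH_k))$ diagonalizes $\I$. So suppose, towards a contradiction, that $\I$ is not $\sigma$-thin.

Fix a continuous surjection $\phi:\omega^\omega\to\I$. For $u=(t,a)\in\omega^{<\omega}\times[\omega]^{<\omega}$ let
$$\cH(u)=\{\phi(x):\ t\subseteq x\text{ and }a\subseteq\phi(x)\}.$$
Call $u$ \emph{large} if $\cH(u)$ is not $\sigma$-thin. The pair $(\emptyset,\emptyset)$ is large, and the union $\cN$ of all $\cH(u)$ with $u$ not large is $\sigma$-thin.

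If $u=(t,a)$ is large, then $\cH(u)\setminus\cN$ is not thin. Hence there is an $L(u)\in\cL$ such that for each finite $b$ disjoint from $L(u)$ some $x\supseteq t$ satisfies $a\cup b\subseteq\phi(x)$ and $\phi(x)\notin\cN$. Taking $j=x(|t|)$, we obtain:
\begin{itemize}
\item[($*$)] for each finite $b\subseteq\omega\setminus L(u)$ there is a $j$ such that $(t^\frown j,a\cup b)$ is large.
\end{itemize}

By assumption, some $B\notin\I$ has finite intersection with $L(u)$ for every large $u$. We define large pairs $u_i=(t_i,a_i)$ and numbers $n_0<n_1<\ldots$ with $B\cap L(u_i)\subseteq n_i$. Start with $u_0=u_1=(\emptyset,\emptyset)$ and a suitable $n_0$. Given $u_i$, $u_{i+1}$ and $n_i$, choose $n_{i+1}>n_i$ with $B\cap L(u_{i+1})\subseteq n_{i+1}$. The set $b_i=B\cap[n_i,n_{i+1})$ is disjoint from $L(u_i)$, so ($*$) gives a large pair $u_{i+2}=({t_i}^\frown j,a_i\cup b_i)$.

For $e\in\{0,1\}$ let $x_e=\bigcup_it_{2i+e}\in\omega^\omega$. For each $i$, the closed set $\{x:\ a_{2i+e}\subseteq\phi(x)\}$ contains an extension of every $t_{2l+e}$ with $l\geq i$, so it contains $x_e$. Therefore $B\setminus n_0=\bigcup_ib_i\subseteq\phi(x_0)\cup\phi(x_1)\in\I$, a contradiction.
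\end{proof}

\begin{theorem}
\label{ZFC}
Suppose that $\I$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\I$ is coanalytic and unboring;
\item[(b)] $\I$ is analytic and unboring;
\item[(c)] $\I$ is strongly unboring.
\end{itemize}
Then $\Phi(\cG)\in\FinBW(\I)$.
\end{theorem}

\begin{proof}
We may assume that $\bigcup\I=\omega$. Fix $f\in\cD_\I(2^{<\omega})$. By Proposition \ref{criterion} and Theorem \ref{SS}, it is enough to show that $\I_f$ is diagonalizable.

In case (a), $\I_f$ is defined by a universal quantifier over $B$ followed by a coanalytic condition, so it is coanalytic. It is a weak P-ideal by Lemma \ref{weakP}, and Lemma \ref{coanalytic} applies.

In the other two cases, $\I$ is diagonalized by a sequence $(\cZ_k)$ of families universal for $\cL=\{f^{-1}[E]:\ E\in\I_f\}$. In case (b) this follows from Lemmas \ref{weakP} and \ref{analytic}. In case (c), take $C\notin\I$ such that $f|C$ is finite-to-one and $\I|C$ is diagonalizable. The witnessing families are universal for $\cL$, since $C\cap L\in\I$ for all $L\in\cL$. Now put
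$$\cZ'_k=\{f[Z]:\ Z\in\cZ_k\text{ and }f[Z]\cap2^{<k}=\emptyset\}.$$
If $E\in\I_f$, then $E\cup2^{<k}\in\I_f$, so $\cZ'_k$ is universal for $\I_f$. Suppose that $Z_k\in\cZ_k$ and $f[Z_k]\cap2^{<k}=\emptyset$ for all $k$. Then $B=\bigcup_kZ_k\notin\I$ and $f|B$ is finite-to-one, so $\bigcup_kf[Z_k]\notin\I_f$. Hence $(\cZ'_k)$ diagonalizes $\I_f$.
\end{proof}

\subsection{A consequence of the weak continuum hypothesis}

For arbitrary ideals we use a counting argument.

\begin{theorem}
\label{tree}
There are AD families $\cA^x$ of size $\aleph_1$, indexed by $x\in2^{\omega_1}$, such that for each unboring ideal $\I$ the set $\{x:\ \Phi(\cA^x)\notin\FinBW(\I)\}$ has size at most $\cc$.
\end{theorem}

\begin{proof}
By recursion on $s\in2^{<\omega_1}$ choose infinite sets $C_s,D_s\subseteq\omega$ such that $C_s$ is the disjoint union of $D_s$, $C_{s^\frown0}$ and $C_{s^\frown1}$, and $C_s\subseteq^*C_t$ whenever $t\subseteq s$. At limit levels take an infinite pseudointersection of the countably many earlier sets. Then $\cA^x=\{D_{x|\alpha}:\ \alpha<\omega_1\}$ is an AD family of size $\aleph_1$.

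Let $\I$ be unboring. There are at most $\cc$ functions $f\in\cD_\I(\omega)$. By Proposition \ref{criterion}, it suffices to show that each $\I_f$ contains $\fin^2(\cA^x)$ for at most one $x$.

Suppose that $\I_f$ contains both $\fin^2(\cA^x)$ and $\fin^2(\cA^y)$, where $s^\frown0\subseteq x$ and $s^\frown1\subseteq y$. The family $\cC=\{D_t:\ t\subseteq s\}\subseteq\I_f$ is countable, so Lemma \ref{weakP} gives an $E\in\cC^\perp\setminus\I_f$. The members of $\cA^x\setminus\cC$ are almost contained in $C_{s^\frown0}$, while those of $\cA^y\setminus\cC$ have finite intersection with it. Hence $E\setminus C_{s^\frown0}\in(\cA^x)^\perp$ and $E\cap C_{s^\frown0}\in(\cA^y)^\perp$. It follows that $E\in\I_f$, a contradiction.
\end{proof}

\section{Counterexamples}

In view of Propositions \ref{criterion} and \ref{reduction}, we look for an unboring ideal which is Kat\v{e}tov above $\fin^2(\cA)$ for all AD families $\cA$ of size $\aleph_1$.

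\subsection{A technical notion}

\begin{definition}
A set $W\subseteq2^\omega$ is a \emph{$\lambda_P$-set} if for every countably infinite $C\subseteq W$ there are a P-ideal $\cH$ on $\omega$ and clopen sets $U_n\subseteq2^\omega$ such that the set $\{n:\ w\in U_n\}$ is cofinite for $w\in C$ and belongs to $\cH$ for $w\in W\setminus C$.
\end{definition}

\begin{lemma}\
\label{lambda}
\begin{itemize}
\item[(a)] Every $\lambda$-set is a $\lambda_P$-set.
\item[(b)] If $\dd=\cc$, then there is a $\lambda_P$-set of size $\cc$.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Write $C=\{c_j:\ j\in\omega\}=W\cap\bigcap_nV_n$, where the sets $V_n$ are open and decreasing. Take clopen $U_n$ with $\{c_0,\ldots,c_n\}\subseteq U_n\subseteq V_n$, and let $\cH$ be the ideal of finite sets.

(b): We work in $2^\omega\times2^\omega$, which is homeomorphic to $2^\omega$. For $w=(x,y)$ put $V(w,m)=[x|m]\times[y|m]$. Fix distinct $x_\alpha\in2^\omega$ for $\alpha<\cc$. Since $\cc$ has uncountable cofinality, we can list all countably infinite subsets of $\cc$, with repetitions, as $S_\alpha$ for $\omega\leq\alpha<\cc$, in such a way that $S_\alpha\subseteq\alpha$. We choose points $w_\alpha\in\{x_\alpha\}\times2^\omega$ by recursion. For $\alpha<\omega$ they are arbitrary.

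Let $\omega\leq\alpha<\cc$ and enumerate $C=\{w_\beta:\ \beta\in S_\alpha\}$ injectively as $(c_j)$. For each finite $F\subseteq\{w_\beta:\ \beta<\alpha\}\setminus C$ choose $g_F\in\omega^\omega$ such that $F$ is disjoint from $\bigcup_{j\leq n}V(c_j,g_F(n))$ for all $n$. There are fewer than $\dd$ such sets $F$, so some $g\in\omega^\omega$ exceeds each $g_F$ infinitely often. Increasing $g$, we may assume that $g(n)\geq n$ and that the first coordinates of $c_0,\ldots,c_n$ have distinct restrictions to $g(n)$. Put
$$U^\alpha_n=\bigcup_{j\leq n}V(c_j,g(n))\qquad\text{and}\qquad H_\alpha(w)=\{n:\ w\in U^\alpha_n\}.$$
The set $H_\alpha(w)$ is cofinite for $w\in C$, and $\bigcup_{w\in F}H_\alpha(w)$ has infinite complement for each $F$ as above. By Ketonen's theorem there is a maximal ideal $\cH_\alpha$ which is a P-ideal and contains $H_\alpha(w_\beta)$ for all $\beta\in\alpha\setminus S_\alpha$.

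Two points of $U^\alpha_n$ with the same first coordinate lie in the same $V(c_j,g(n))$. So if $w\neq w'$ have the same first coordinate, then $H_\alpha(w)\cap H_\alpha(w')$ is finite. Since $\cH_\alpha$ is maximal, each set $\{x\}\times2^\omega$ contains at most one $w$ with $H_\alpha(w)\notin\cH_\alpha$. The same is true of all earlier stages. We can therefore pick $w_\alpha\in\{x_\alpha\}\times2^\omega$ with $H_\beta(w_\alpha)\in\cH_\beta$ whenever $\omega\leq\beta\leq\alpha$.

At the end we have $H_\alpha(w_\beta)\in\cH_\alpha$ for all $\beta\in\cc\setminus S_\alpha$. Thus $\{w_\alpha:\ \alpha<\cc\}$ is a $\lambda_P$-set.
\end{proof}

\subsection{A product of ideals}

The next ideal is the usual Kat\v{e}tov upper bound obtained from an independent family of functions. The point is that it is unboring when the functions are indexed by a $\lambda_P$-set.

\begin{theorem}
\label{product}
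If there is a $\lambda_P$-set of size $2^{\aleph_1}$, then there is an unboring ideal $\J$ such that $\fin^2(\cA)\leq_K\J$ for every AD family $\cA$ of size $\aleph_1$.
\end{theorem}

\begin{proof}
Let $W$ be such a set. Since $\cc^{\aleph_1}=2^{\aleph_1}$, we can list all AD families on $\omega$ of size $\aleph_1$ as $\cB^w$ for $w\in W$. Enumerate each of them injectively as $\cB^w=\{B^w_\xi:\ \xi<\omega_1\}$.

Let $N$ be the countable set of all continuous functions $t:2^\omega\to\omega$, and define $f_w:N\to\omega$ by $f_w(t)=t(w)$. Let $\J$ consist of all subsets of sets of the form
$$\bigcup_{w\in F}f_w^{-1}[E_w],\qquad\text{where }F\in[W]^{<\omega}\text{ and }E_w\in\fin^2(\cB^w).$$
Then $\J$ contains all finite sets and is closed under finite unions, and $f_w$ witnesses $\fin^2(\cB^w)\leq_K\J$. It remains to show that $N\notin\J$ and that $\J$ is unboring.

Let $D$ be the set of pairs $(C,\xi)$ with $C\subseteq W$ countably infinite and $\xi<\omega_1$, ordered coordinatewise. Every countable subset of $D$ has an upper bound. We will approximate $\J$ by P-ideals $\cL_d$, for $d\in D$.

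Fix $d=(C,\xi)$ and an injective enumeration $(c_j)$ of $C$. Take $\cH$ and $(U_n)$ from the definition of a $\lambda_P$-set. Choose $\ell_n\geq n$ such that $U_n$ is a union of sets $[s]$ with $s\in2^{\ell_n}$. Let $\mu_n$ be the distribution of the following random element $t$ of $N$, which is constant on $[s]$ for each $s\in2^{\ell_n}$.
\begin{itemize}
\item If $[s]\subseteq U_n$ and $[s]\cap C\neq\emptyset$, the value on $[s]$ is $\min(B^{c_j}_\xi\setminus n)$, where $j$ is least with $c_j\in[s]$.
\item The values on the remaining sets $[s]$ are independent, and each equals $m$ with probability $2^{-m-1}$.
\end{itemize}
Define
$$\cL_d=\left\{X\subseteq N:\ (\forall\varepsilon>0)\ \{n:\ \mu_n(X)\geq\varepsilon\}\in\cH\right\}.$$
We have the following two properties.
\begin{itemize}
\item[(i)] If $w\in C$ and $E\cap B^w_\xi$ is finite, then $f_w^{-1}[E]\in\cL_d$. Indeed, for all large $n$ we have $t(w)=\min(B^w_\xi\setminus n)\notin E$ with $\mu_n$-probability one.
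\item[(ii)] If $F\subseteq W\setminus C$ is finite, then for all $n$ outside some member of $\cH$ the random variables $f_w$, for $w\in F$, are $\mu_n$-independent and take the value $m$ with probability $2^{-m-1}$. Indeed, this holds whenever $F\cap U_n=\emptyset$ and the points of $F$ have distinct restrictions to $\ell_n$.
\end{itemize}
By (i), $\cL_d$ contains all singletons. As $\mu_n(N)=1$, it is an ideal on $N$. Also by (i), each member of $\J$ belongs to $\cL_d$ for all sufficiently large $d\in D$. In particular, $N\notin\J$.

\medskip
\noindent\textbf{Claim 1.} \emph{Each $\cL_d$ is a P-ideal.}

Let $P_0\subseteq P_1\subseteq\ldots$ be in $\cL_d$. Since $\cH$ is a P-ideal, there is an $H\in\cH$ with $\lim_{n\notin H}\mu_n(P_k)=0$ for every $k$. Choose $k(n)\to\infty$ so slowly that $\lim_{n\notin H}\mu_n(P_{k(n)})=0$. As $N$ is countable, there are finite sets $K_n\subseteq N\setminus P_{k(n)}$ with $\lim_{n\notin H}\mu_n(K_n)=1$. Then $N\setminus\bigcup_nK_n$ belongs to $\cL_d$ and almost contains every $P_k$. This proves Claim 1.

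\medskip
For a finite partial function $\sigma$ from $W$ to $\omega$, write $N_\sigma=\{t\in N:\ \sigma\subseteq t\}$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $d=(C,\xi)$ and $X\notin\cL_d$, then there is a countable $R\subseteq W\setminus C$ such that $X\cap N_\sigma\notin\cL_d$ whenever $\dom(\sigma)\cap(C\cup R)=\emptyset$.}

Let $\Sigma$ be a maximal family of finite partial functions $\sigma$ from $W\setminus C$ to $\omega$ which have pairwise disjoint domains and satisfy $X\cap N_\sigma\in\cL_d$. If $\Sigma$ is countable, the union $R$ of these domains works. Otherwise there are $\delta>0$ and distinct $\sigma_0,\sigma_1,\ldots\in\Sigma$ with $\prod_{w\in\dom(\sigma_i)}2^{-\sigma_i(w)-1}\geq\delta$ for all $i$. By (ii), for each $r\in\omega$ the inequality
$$\mu_n(X)\leq(1-\delta)^r+\sum_{i<r}\mu_n(X\cap N_{\sigma_i})$$
holds for all $n$ outside a member of $\cH$. Since $r$ is arbitrary, $X\in\cL_d$. This contradiction proves Claim 2.

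\medskip
\noindent\textbf{Claim 3.} \emph{Let $X,P_0,P_1,\ldots\subseteq N$. Suppose that the set $D'$ of all $d$ with $X\notin\cL_d$ and $\{P_i:\ i\in\omega\}\subseteq\cL_d$ is cofinal in $D$. Then there is a $Y\subseteq X$ such that $Y\notin\J$ and $Y\cap P_i$ is finite for all $i$.}

We define $d_k=(C_k,\xi_k)\in D'$ and sets $Y_k$, $R_k$ by induction, starting with any $d_0\in D'$. Given $d_k$, use Claim 1 to find $Y_k\subseteq X\setminus\bigcup_{i\leq k}P_i$ such that $Y_k\notin\cL_{d_k}$ and $Y_k\cap P_i$ is finite for all $i$. Let $R_k$ be given by Claim 2 for $d_k$ and $Y_k$. Then pick $d_{k+1}\in D'$ with $C_{k+1}\supseteq C_k\cup R_k$ and $\xi_{k+1}>\xi_k$.

The set $Y=\bigcup_kY_k$ has finite intersection with each $P_i$. Suppose that $Y\subseteq\bigcup_{w\in F}f_w^{-1}[E_w]$, where $F$ is finite and $E_w\in\fin^2(\cB^w)$. The sets $R_k\subseteq C_{k+1}\setminus C_k$ are pairwise disjoint and the ordinals $\xi_k$ are distinct. So there is a $k$ such that $F\cap R_k=\emptyset$ and $E_w\cap B^w_{\xi_k}$ is finite for all $w\in F$. Choose $\sigma:F\setminus C_k\to\omega$ with $\sigma(w)\notin E_w$ for all $w$. By (i),
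$$Y_k\cap N_\sigma\subseteq\bigcup_{w\in F\cap C_k}f_w^{-1}[E_w]\in\cL_{d_k}.$$
This contradicts the choice of $R_k$ and proves Claim 3.

\medskip
Finally, we check the condition of Proposition \ref{known}(a). Let $(X_{i,j})$ be a partition of $N$ into members of $\J$ and put $X_i=\bigcup_jX_{i,j}$. Since countable subsets of $D$ are bounded, for all sufficiently large $d$ the ideal $\cL_d$ contains every $X_{i,j}$. If $\{d:\ X_i\notin\cL_d\}$ is cofinal for some $i$, apply Claim 3 to $X=X_i$ and $P_j=X_{i,j}$. Otherwise, for all sufficiently large $d$ the ideal $\cL_d$ contains every $X_i$, and we apply Claim 3 to $X=N$ and $P_i=X_i$. In both cases the resulting $Y\notin\J$ has finite intersection with each $X_{i,j}$ and with all but at most one $X_i$.
\end{proof}

\subsection{Consequences of MA}

Under Martin's axiom there are explicit examples. For an uncountable $Y\subseteq2^\omega$ define the ideal
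$$\cK_Y=\{E\subseteq2^{<\omega}:\ E\cap A_y\text{ is infinite for only countably many }y\in Y\}.$$
Item (b) below is related to the piecewise continuity of functions on small sets of reals, studied by T. Banakh \cite{Banakh}.

\begin{theorem}
\label{MA}
($\pp>\omega_1$) Let $Y\subseteq2^\omega$ have size $\aleph_1$.
\begin{itemize}
\item[(a)] $\cK_Y$ is a P-ideal containing $\fin^2(\cA_Y)$.
\item[(b)] $\fin^2(\cB)\leq_K\fin^2(\cA_Y)$ for every AD family $\cB$ of size $\aleph_1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a): The inclusion is obvious. Let $E_n\in\cK_Y$ for $n\in\omega$. For all but countably many $y\in Y$ there is a $g_y\in\omega^\omega$ with $A_y\cap E_n\subseteq2^{<g_y(n)}$ for all $n$. As $\bb>\omega_1$, some $g$ eventually dominates all these $g_y$. The set $\bigcup_n(E_n\setminus2^{<g(n)})$ almost contains every $E_n$ and has finite intersection with $A_y$ for every such $y$. So it belongs to $\cK_Y$.

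(b): Assume that $\cB\subseteq\cP(\omega)$ and enumerate it injectively as $\{B_y:\ y\in Y\}$. Since $Y$ is a Q-set, for each $m$ there are closed sets $F^m_i\subseteq2^\omega$ with
$$\{y\in Y:\ m\in B_y\}=Y\cap\bigcup_iF^m_{2i},\qquad\{y\in Y:\ m\notin B_y\}=Y\cap\bigcup_iF^m_{2i+1}.$$
Say that $s\in2^{<\omega}$ \emph{accepts} $m$ if $[s]$ meets some $F^m_i$ and the least such $i$ is even. For $y\in Y$ and large $k$, the least $i$ with $[y|k]\cap F^m_i\neq\emptyset$ is the least $i$ with $y\in F^m_i$. Hence there is an $h_y\in\omega^\omega$ such that for all $m$ and all $k\geq h_y(m)$,
$$y|k\text{ accepts }m\ \Longleftrightarrow\ m\in B_y.$$
Take a strictly increasing $h$ which eventually dominates every $h_y$. Let $f(s)$ be the largest $m$ such that $h(m)\leq|s|$ and $s$ accepts $m$, and let $f(s)=0$ if there is no such $m$.

Fix $y\in Y$. If $k$ is large enough, then $h(m)\leq k$ implies $h_y(m)\leq k$ for every $m$, and consequently
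$$f(y|k)=\max\{m\in B_y:\ h(m)\leq k\}.$$
These values lie in $B_y$ and tend to infinity. So $f^{-1}[E]\cap A_y$ is finite whenever $E\cap B_y$ is finite. Thus $f$ witnesses $\fin^2(\cB)\leq_K\fin^2(\cA_Y)$.
\end{proof}

\section{Main results}

\begin{theorem}
\label{main1}
The following are equivalent for any analytic or coanalytic ideal $\I$:
\begin{itemize}
\item[(a)] $\I$ is unboring;
\item[(b)] $\Phi(\cG)\in\FinBW(\I)$;
\item[(c)] $\FinBW(\I)$ contains an uncountable Mr\'{o}wka space;
\item[(d)] $\FinBW(\I)$ contains an uncountable separable space.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\implies$(b): Apply Theorem \ref{ZFC}.

(b)$\implies$(c)$\implies$(d): The family $\cG$ is uncountable, and Mr\'{o}wka spaces are separable.

(d)$\implies$(a): Apply Proposition \ref{known}(d).
\end{proof}

\begin{theorem}
\label{main2}
Consider the statements:
\begin{itemize}
\item[(a)] $2^{\aleph_0}<2^{\aleph_1}$;
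\item[(b)] for every unboring $\I$, $\FinBW(\I)$ contains an uncountable Mr\'{o}wka space;
\item[(c)] for every unboring $\I$, $\FinBW(\I)$ contains an uncountable separable space.
\end{itemize}
Then (a)$\implies$(b)$\iff$(c). If $\dd=\cc$, or if there is a $\lambda$-set of size $\cc$, then all three are equivalent.
\end{theorem}

\begin{proof}
(a)$\implies$(b): Apply Theorem \ref{tree}.

(b)$\iff$(c): Apply Proposition \ref{reduction}.

(c)$\implies$(a): Under either additional assumption, Lemma \ref{lambda} gives a $\lambda_P$-set of size $\cc$. If (a) fails, this size is $2^{\aleph_1}$, so we may take the unboring ideal $\J$ from Theorem \ref{product}. By Propositions \ref{criterion} and \ref{reduction}, every separable space in $\FinBW(\J)$ is countable.
\end{proof}

\begin{corollary}
The conclusion of Theorem \ref{CH} is independent of ZFC. Under MA($\sigma$-centered) it is equivalent to CH. It fails after adding $\aleph_2$ Cohen reals, or $\aleph_2$ random reals, to a model of GCH.
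\end{corollary}

\begin{proof}
MA($\sigma$-centered) with the negation of CH gives $\dd=\cc=2^{\aleph_1}$, and the same equalities hold in the Cohen model. In the random model $\cc=2^{\aleph_1}$, and the added reals form a Sierpi\'nski set, hence a $\lambda$-set, of size $\cc$ (see \cite{MillerSpecial}). Now use Theorem \ref{main2}.
\end{proof}

Next we show that Theorem \ref{main1} cannot be extended to the second level of the projective hierarchy. All assumptions of the following result hold in any ccc extension of $L$ satisfying MA and the negation of CH.

\begin{theorem}
\label{main3}
($\pp>\omega_1$) There is a P-ideal $\I$ (so an unboring one) such that every separable space in $\FinBW(\I)$ is countable. If moreover $\omega_1^L=\omega_1$, then there is also an unboring $\Pi^1_2$ ideal with this property.
\end{theorem}

\begin{proof}
Let $Y\subseteq2^\omega$ have size $\aleph_1$. By Theorem \ref{MA}(a) and Proposition \ref{known}(b), both the P-ideal $\cK_Y$ and the ideal $\fin^2(\cA_Y)$ are unboring. By Theorem \ref{MA}(b) and Propositions \ref{criterion} and \ref{reduction}, both have the required property.

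If $\omega_1^L=\omega_1$, take the $\Sigma^1_2$ set $Y=2^\omega\cap L$. Then $E\notin\fin^2(\cA_Y)$ if and only if there is an injective sequence $(z_n)$ of elements of $Y$ with every $E\cap A_{z_n}$ infinite. This condition is $\Sigma^1_2$.
\end{proof}

\begin{remark}
Large cardinals rule out projective counterexamples. Theorem \ref{SS}, applied to a constant sequence $(\cZ_k)$, says that $\fin^2(\cG)$ is a Shelah--Stepr\={a}ns ideal. By \cite[Section 3]{BGHR}, this property passes to larger ideals, and if there is a proper class of Woodin cardinals, then no weak P-ideal in $L(\mathbb{R})$ has it. Under this assumption, Lemma \ref{weakP} and Proposition \ref{criterion} extend Theorem \ref{main1} to all ideals in $L(\mathbb{R})$.
\end{remark}

The space $\Phi(\cG)$ has size $\aleph_1$. We end this section by showing that ZFC does not provide larger Mr\'{o}wka spaces, even for the Borel P-ideal $\I_d=\{E\subseteq\omega:\ \lim_n|E\cap n|/n=0\}$.

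\begin{proposition}
It is consistent that $\cc=\aleph_2$ and every Mr\'{o}wka space in $\FinBW(\I_d)$ has size at most $\aleph_1$.
\end{proposition}

\begin{proof}
By a theorem of R. Laver (see \cite{MillerMapping}), it is consistent that $\cc=\aleph_2$ and every set of reals of size $\aleph_2$ carries a Borel probability measure vanishing on points. Let $\nu$ be such a measure on an AD family $\cA\subseteq\cP(\omega)$. By Proposition \ref{criterion}, it suffices to show that $\fin^2(\cA)\leq_K\I_d$.

Define probability measures on $\omega$ by $\nu_n(E)=\nu(\{A\in\cA:\ \min(A\setminus n)\in E\})$. By dominated convergence, $\nu_n(E)\to0$ for every $E\in\fin^2(\cA)$. Let $I_k=[2^k,2^{k+1})$. For fixed $n$ and all large $k$, the measure $\nu_n$ is within $\frac1{n+1}$, in total variation, of an image of the uniform distribution on $I_k$. Hence there are $n(k)\to\infty$ and $f:\omega\to\omega$ such that
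$$2^{-k}\,|f^{-1}[E]\cap I_k|\leq\nu_{n(k)}(E)+\frac1{n(k)+1}$$
for all $k$ and all $E\subseteq\omega$. This $f$ is the required witness.
\end{proof}

\section{Applications}

By \cite[Theorem 10.4]{Kwela}, CH implies that for a hereditary weak P-ideal $\I$ and an unboring ideal $\J$, the inclusion $\FinBW(\I)\subseteq\FinBW(\J)$ is equivalent to $\J\leq_K\I$. For coanalytic $\I$, MA($\sigma$-centered) suffices there. For general $\I$ it does not.

\begin{corollary}
($\pp>\omega_1$) There is a P-ideal $\I$ such that $\FinBW(\I)\subseteq\FinBW(\I_d)$ and $\I_d\not\leq_K\I$.
\end{corollary}

\begin{proof}
Let $\I=\cK_Y$, where $|Y|=\aleph_1$. Consider a sequence in a space from $\FinBW(\I)$. The closure $X$ of its range is a separable member of $\FinBW(\I)$, so it is countable by the proof of Theorem \ref{main3}. Being sequentially compact, it is compact. By the Mazurkiewicz--Sierpi\'nski theorem, $X$ is homeomorphic to a closed subspace of $\omega_1$. Proposition \ref{known}(c) gives $X\in\FinBW(\I_d)$, which proves the inclusion.

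Suppose that $f$ witnesses $\I_d\leq_K\I$. The fibers of $f$ are in $\cK_Y$, so $f[A_y]$ is infinite for all but countably many $y\in Y$. For each such $y$, the points of $\prod_k[2^k,2^{k+1})$ whose range has infinite intersection with $f[A_y]$ form a dense $G_\delta$ set. Let $E$ be the range of a point common to these $\aleph_1$ sets. Then $E\in\I_d$ and $f^{-1}[E]\notin\I$, a contradiction.
\end{proof}

In \cite[Problem 7.5]{Kwela} it is asked whether MA($\sigma$-centered) yields a P-point whose dual ideal $\I$ has no uncountable Mr\'{o}wka space in $\FinBW(\I)$. The answer is negative in ZFC.

\begin{corollary}
If $\I$ is the dual ideal of a P-point, then $\FinBW(\I)$ contains an uncountable Mr\'{o}wka space.
\end{corollary}

\begin{proof}
We have $[0,1]\in\FinBW(\I)$ by \cite[Corollary 6.10]{Kwela}, so Proposition \ref{reduction} applies.
\end{proof}

\section{Open problems}

We have not been able to remove the additional assumption from the last part of Theorem \ref{main2}. A positive answer to the first question below would do so.

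\begin{problem}
Does ZFC prove that there is a $\lambda_P$-set of size $\cc$? Is the conclusion of Theorem \ref{CH} equivalent in ZFC to $2^{\aleph_0}<2^{\aleph_1}$?
\end{problem}

Theorems \ref{main1} and \ref{main3} leave the following case undecided.

\begin{problem}
Does ZFC prove that $\FinBW(\I)$ contains an uncountable separable space for every unboring $\mathbf{\Sigma}^1_2$ ideal $\I$?
\end{problem}

\end{document}
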